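\documentclass[10pt]{amsart}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathbf P^1}

\begin{document}

\title[Short proofs of reconstruction and the kernel criterion]
{Rational Functions over Finite Fields with Genus-One Galois Closure:
Short Proofs of Reconstruction and the Kernel Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a finite field of any characteristic.  Fan proved that a
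$k$-indecomposable rational function whose normal closure has genus one is a
quotient of an equivariant elliptic isogeny over $k$.  He also proved that one
condition on the isogeny kernel decides both whether such a quotient is a
permutation and whether it is exceptional.  We give short proofs of both
theorems in full generality.  The first follows because the geometric monodromy
group has trivial centre.  For the second we pass to an irreducible kernel,
killed by a prime $\ell$.  Either the symmetry group acts trivially on this
kernel, or averaging gives a point of the $\ell$-primary torsion fixed by
Frobenius and by all symmetries.  No fibres are counted, and no automorphism
groups are computed in characteristics $2$ and $3$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k=\mathbb F_q$ has characteristic $p$ and algebraic closure
$\bar k$, the element $\mathbf x$ is transcendental over $\bar k$, and
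$k_r=\mathbb F_{q^r}$.  A nonconstant $g\in k(X)$ is
\emph{$k$-indecomposable} if it is not a composite of two elements of $k(X)$ of
degree greater than one.  Its \emph{normal closure} $\Omega_g$ is that of the
extension $k(\mathbf x)/k(g(\mathbf x))$.  If this extension is separable, we
call $g$ \emph{separable} and $\Omega_g$ its \emph{Galois closure}.  The
functions $\alpha\circ g\circ\beta$, with $\alpha,\beta\in k(X)$ of degree one,
are \emph{$k$-M\"obius equivalent} to $g$.  Finally, $g$ is \emph{exceptional
over $k_r$} if it permutes $\PP(k_{rs})$ for infinitely many $s$.

We write $0$ for the origin of an elliptic curve $E/k$, and $\F$ for the
$q$-power Frobenius on the geometric points of any curve over $k$.  A curve
automorphism $\gamma$ of $E_{\bar k}$ has the form
$\gamma(P)=u_\gamma(P)+\gamma(0)$, where $u_\gamma\in\Aut_{\bar k}(E,0)$ is its
\emph{linear part}.

\begin{definition}[Equivariant isogeny datum {\cite[Definition~1.1]{Fan26a}}]
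\label{def:datum}
Let $\varphi:E\to E'$ be a separable isogeny of elliptic curves over $k$.  Let
a finite group $\Lambda$ act faithfully on each of the curves $E_{\bar k}$ and
$E'_{\bar k}$, compatibly with $\varphi$.  We call $(E,E',\Lambda,\varphi)$ an
\emph{equivariant isogeny datum} over $k$ if the image of $\Lambda$ in
$\Aut_{\bar k}(E)$ is normalized by $\F$ and does not consist only of
translations.
\end{definition}

A datum gives a commutative square
\[
\begin{tikzcd}[column sep=large]
 E \arrow[r,"\varphi"] \arrow[d] & E' \arrow[d] \\
 E/\Lambda \arrow[r,"f"'] & E'/\Lambda
\end{tikzcd}
\]
whose lower curves are projective lines over $k$; see
Lemma~\ref{lem:quotient} and Section~\ref{subsec:proof-kernel}.  Hence the
\emph{quotient map} $f$ is an element of $k(X)$, defined up to $k$-M\"obius
equivalence.  Put $\N:=\ker\varphi(\bar k)$.  Frobenius acts on $\N$, and so
does $\Lambda$, through the linear parts $u_\gamma$ of its action on $E$.

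Our purpose is to give simpler proofs of the two principal results of
\cite{Fan26a}, which are Theorems~1.2 and~1.4 there.

\begin{theorem}[Reconstruction]
\label{thm:reconstruction}
Suppose that $g\in k(X)$ is $k$-indecomposable, that $\deg g>1$, and that
$\Omega_g$ has genus one.  Then $g$ is separable, and it is $k$-M\"obius
equivalent to the quotient map of an equivariant isogeny datum over $k$.  Every
datum produced by the construction has the following properties:
\begin{enumerate}
\item[(1)] $\N\cong(\mathbb Z/\ell\mathbb Z)^e$ and $\deg g=\ell^e$, where
$\ell$ is prime, $e\in\{1,2\}$, and $\ell\ne p$ if $e=2$;
\item[(2)] $\Lambda$ acts faithfully on $\N$;
\item[(3)] no nonzero proper subgroup of $\N$ is invariant under both
$\Lambda$ and $\F$.
\end{enumerate}
\end{theorem}

As in \cite{Fan26a}, the construction involves two choices, a lift of
Frobenius and an origin.  Both are arbitrary.

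\begin{theorem}[Kernel criterion]
\label{thm:kernel}
For the quotient map $f$ of any equivariant isogeny datum over $k$, and any
$r\geqslant1$, these conditions are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $f$ is a permutation of $\PP(k_r)$;
\item[\textup{(ii)}] $\N\cap\ker(\F^r-u_\gamma)=\{0\}$ for all
$\gamma\in\Lambda$;
\item[\textup{(iii)}] $f$ is exceptional over $k_r$.
\end{enumerate}
\end{theorem}

In particular, (i) and (iii) are equivalent for every $g$ as in
Theorem~\ref{thm:reconstruction}.  We also recover
\cite[Theorems~1.6 and~1.7]{Fan26a} in the form below.  As in that paper, this
consequence needs the genus-zero theorem of \cite{Fan26b}, which plays no part
in the proofs of Theorems~\ref{thm:reconstruction} and~\ref{thm:kernel}.

\begin{corollary}[Genus at most one]
\label{cor:genus-at-most-one}
Suppose that $f\in k(X)$ is separable, that $\deg f>1$, and that $\Omega_f$ has
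genus at most one.  Then $f$ permutes $\PP(k_r)$ exactly when it is exceptional
over $k_r$.  If $f=f_n\circ\cdots\circ f_1$ with $f_i\in k(X)$ and
$\deg f_i>1$, then each $f_i$ satisfies the same hypotheses, and $f$ is
exceptional over $k_r$ exactly when all the $f_i$ are.
\end{corollary}

In characteristic zero, elliptic descriptions of rational functions with
genus-one Galois closure are due to Guralnick--M\"uller--Saxl
\cite[Theorems~6.5--6.6]{GMS03} and Pakovich \cite[Theorem~1.2]{Pak18}.  For
$\Lambda=\{\pm1\}$, cases of the kernel criterion were found by
K\"u\c{c}\"uksakall{\i} \cite[Corollary~2.8]{Kuc14}, Bisson--Tibouchi
\cite[Theorem~1]{BT18}, and Bell et al.\ \cite[Corollary~2.6]{Bell22}.  The only
earlier proofs of the general statements that we know are those of
\cite{Fan26a}.\footnote{Numbering and comparisons refer to the version whose
title is given in the bibliography.  The same arXiv number is also listed under
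the title \emph{Rational Functions with Genus-One Galois Closure over Finite
Fields: Structure, Exceptionality, and Arithmetic Classification}; we have not
seen that text.}

The main simplification is in the implication (i)$\Rightarrow$(ii).  A point
$D\ne0$ violating (ii) gives pairs $P$, $P+D$ whose images in $E/\Lambda$ are
rational and are identified by $f$.  The difficulty is that these two images
may coincide.  In \cite[Lemma~4.4]{Fan26a} this is handled by separate
arguments for cyclic linear groups of orders $2$, $3$, $4$ and $6$, and for the
larger groups in characteristics $2$ and $3$.  Some of those arguments find a
rational point of $E$ fixed by $\Lambda$, but such a point does not always
exist.  We observe that a fixed point in one primary component of $E(\bar k)$
is enough, and that it can be obtained as a barycentre.  Once the kernel is
irreducible, this settles every case except that of a geometrically Galois map.

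There are two further simplifications.  We prove (ii)$\Rightarrow$(i) by
solving one linear equation in $\N$, in place of the twisted conjugacy classes
and weighted fibre counts of \cite[Section~3 and Theorem~4.5]{Fan26a}.  In
Theorem~\ref{thm:reconstruction}, one statement about abelian normal subgroups
gives both the existence of translations and properties (1)--(3).  The
factorization theorem, the self-normalization lemma and the explicit
automorphism formulas of \cite[Theorem~2.3, Lemmas~2.6 and~2.7]{Fan26a} are not
needed.

We use no result of \cite{Fan26a}, but several ideas below come from it: the
separability argument, Lemma~\ref{lem:quotient}, descent along a lift of
Frobenius (compare \cite[Section~3]{GTZ07}), the roles of the translation
subgroup and of the central involution, and the use of $q+1\geqslant3$ to
exclude rational deck transformations.  The statement about abelian normal
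subgroups is the classical argument for primitive groups of affine type
\cite[Chapter~4]{DM96}.  The barycentre is the usual averaging device of
coprime group cohomology.

Section~\ref{sec:groups} contains two preliminary lemmas.
Theorem~\ref{thm:reconstruction} is proved in Section~\ref{sec:reconstruction},
and Theorem~\ref{thm:kernel} and the corollary in Section~\ref{sec:kernel}.

\section{Frobenius-stable automorphism groups and their quotients}
\label{sec:groups}

This section fixes the setting shared by the two proofs.  Let $E/k$ be an
elliptic curve, and let $E[\ell]$ denote the $\ell$-torsion of $E(\bar k)$ for
a prime $\ell$.  We use the following facts.
\begin{enumerate}
\item[(E1)] The ring $\operatorname{End}_{\bar k}(E)$ has characteristic zero
and no zero divisors, and its nonzero elements are surjective on $E(\bar k)$
\cite[III.4.2 and II.2.3]{Sil09}.
\item[(E2)] The $\mathbb F_\ell$-dimension of $E[\ell]$ is at most two, and at
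most one if $\ell=p$ \cite[III.6.4]{Sil09}.
\item[(E3)] The order of $\Aut_{\bar k}(E,0)$ divides $24$, and equals $24$
only if $p=2$ and $j(E)=0$ \cite[III.10.1]{Sil09}.  In that case $E[2]=\{0\}$,
because negation on $y^2+y=x^3$ is $(x,y)\mapsto(x,y+1)$.
\end{enumerate}

For $\gamma\in\Aut_{\bar k}(E)$, the map $\F\gamma\F^{-1}$ is the automorphism
obtained by raising the coefficients of $\gamma$ to the $q$th power.  Call a
finite subgroup $H\leq\Aut_{\bar k}(E)$ \emph{stable} if $\F H\F^{-1}=H$.
Write $L_H$ for its group of linear parts and $T_H$ for its subgroup of
translations, so that $H/T_H\cong L_H$.  We identify a point $D$ with the
translation $\tau_D$ by $D$.  Then
\begin{equation}
\label{eq:conjugation}
 \gamma\tau_D\gamma^{-1}=\tau_{u_\gamma D},
 \qquad
 \F\tau_D\F^{-1}=\tau_{\F D}.
\end{equation}
If $H$ is stable, then $\F$ normalizes $L_H$, and $T_H$ is invariant under $\F$
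and $L_H$.  Let $\pi_H:E\to E/H$ be the quotient map.  Over $\bar k$ its deck
group is $H$ and its fibres are the $H$-orbits.

\begin{lemma}[Quotients by stable groups]
\label{lem:quotient}
If $H$ is stable, then $E/H$ and $\pi_H$ are defined over $k$, and
\begin{equation}
\label{eq:rational}
 \pi_H(P)\in(E/H)(k)
 \quad\Longleftrightarrow\quad
 \F P=\gamma P\ \text{ for some }\gamma\in H.
\end{equation}
If $L_H=1$, then $E/H$ has genus one.  Otherwise $E/H\cong_k\PP$.
\end{lemma}

\begin{proof}
The field $\bar k(E)^H$ is preserved by $\operatorname{Gal}(\bar k/k)$, so it
descends to the subfield $k(E)\cap\bar k(E)^H$ of $k(E)$.  Thus $\pi_H$
commutes with $\F$, which gives \eqref{eq:rational}.  A nontrivial translation
has no fixed point, while any $\gamma$ with $u_\gamma\ne1$ has one, because
$1-u_\gamma$ is surjective.  So $\pi_H$ is unramified exactly when $L_H=1$.  By
Riemann--Hurwitz, $E/H$ has genus one in that case and genus zero otherwise.
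It always has the rational point $\pi_H(0)$.
\end{proof}

For stable groups $H\leq G$, the natural map $E/H\to E/G$ is therefore a
$k$-morphism of degree $[G:H]$.

\begin{lemma}[Groups of linear parts]
\label{lem:linear}
Let $L$ be a nontrivial subgroup of $\Aut_{\bar k}(E,0)$.
\begin{enumerate}
\item[(1)] The centre of $L$ is nontrivial.
\item[(2)] If $\ell$ is a prime with $E[\ell]\ne\{0\}$ and $L$ is not an
$\ell$-group, then $L$ has a characteristic subgroup $Z\ne1$ of order prime to
$\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|L|$ is odd, then $|L|=3$ by (E3), and both claims hold with $Z=L$.
Suppose that $|L|$ is even.  An involution $u$ satisfies $(u-1)(u+1)=0$, so
$u=-1$ by (E1).  Hence $\{\pm1\}$ is a central characteristic subgroup of $L$.
This proves (1), and (2) for odd $\ell$.

If $\ell=2$ in (2), then (E3) shows that $L$ has an element $u$ of order $3$
and that $|L|\leqslant12$.  The cyclic group $\langle-u\rangle$ of order $6$
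has index at most two in $L$, so it contains every element of order $3$.  Thus
$Z=\langle u\rangle$ is characteristic.
\end{proof}

\section{Reconstruction and the centre of the monodromy group}
\label{sec:reconstruction}

We first write $g$ as a map $E/H\to E/G$ with $H$ and $G$ stable.  The theorem
then follows by considering the stable abelian normal subgroups of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:reconstruction}]
If $g$ were inseparable, then $g=g_0(X^p)$ with $g_0\in k(X)$, and
indecomposability would give $\deg g_0=1$.  The extension
$k(\mathbf x)/k(\mathbf x^p)$ is normal, so $\Omega_g$ would have genus zero.
Hence $g$ is separable.

\smallskip\noindent
\emph{A model over $k$.}
Put $\mathbf t=g(\mathbf x)$ and $\overline\Omega=\Omega_g\bar k$.  This field
is Galois over $k(\mathbf t)$, and it is the Galois closure of
$\bar k(\mathbf x)/\bar k(\mathbf t)$.  Lift the $q$-power map of $\bar k$ to
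an element of $\operatorname{Gal}(\overline\Omega/k(\mathbf x))$, and let
$\Sigma$ be the closed subgroup it generates.  The composite
$\widehat{\mathbb Z}\twoheadrightarrow\Sigma\to\operatorname{Gal}(\bar k/k)$
is an isomorphism, so the second arrow is one too.  The fixed field
$K\supseteq k(\mathbf x)$ of $\Sigma$ therefore satisfies $K\cap\bar k=k$ and
$K\bar k=\overline\Omega$.  Thus $K=k(E)$ for a genus-one curve $E/k$.  The
Hasse--Weil bound gives $|E(k)|\geqslant(\sqrt q-1)^2>0$
\cite[Theorem~5.2.3]{Sti09}, and we take any rational point as origin.

Let $H\leq G$ be the deck groups over $\bar k$ of the maps
$\mathbf x,\mathbf t:E\to\PP$.  They are stable because these maps are defined
over $k$, and $g$ is the map $E/H\to E/G$ in the coordinates $\mathbf x$ and
$\mathbf t$.  Lemma~\ref{lem:quotient} gives $L_H\ne1$.  Moreover:
\begin{enumerate}
\item[(a)] $H$ contains no nontrivial normal subgroup of $G$, since
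$\overline\Omega$ is the Galois closure;
\item[(b)] no stable group $J$ lies strictly between $H$ and $G$, since $g$
would then decompose over $k$ through $E/J\cong_k\PP$.
\end{enumerate}

\smallskip\noindent
\emph{Abelian normal subgroups.}
We claim that every stable abelian normal subgroup $W\ne1$ of $G$ satisfies
\begin{equation}
\label{eq:abelian-normal}
 G=W\rtimes H,
 \qquad
 C_H(W)=1,
\end{equation}
where $C_H(W)$ is the centralizer of $W$ in $H$.  Indeed, the stable group $WH$
is larger than $H$ by (a), so it equals $G$ by (b).  The group $C_H(W)$ is
normalized by $H$ and by $W$, so it is trivial by (a).  It contains $W\cap H$,
and the claim follows.

Since $H\ne1$, such a $W$ is never central.  The centre of $G$ is stable,
abelian and normal, so it must be trivial.  By Lemma~\ref{lem:linear}(1), the
map $G\to L_G$ is not an isomorphism.  Hence $\N:=T_G$ is nontrivial, and
\eqref{eq:abelian-normal} applies to it.

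\smallskip\noindent
\emph{The datum.}
Put $\Lambda=H$ and $E'=E/\N$, with the image of $0$ as origin.  By
Lemma~\ref{lem:quotient}, the quotient map $\varphi:E\to E'$ is a separable
$k$-isogeny with kernel $\N$.  The group $\Lambda\cong G/\N$ acts faithfully on
$E'$, the isogeny is equivariant, and $E'/\Lambda=E/G$.  So
$(E,E',\Lambda,\varphi)$ is a datum with quotient map $g$.

By \eqref{eq:conjugation}, the equality $C_H(\N)=1$ is property (2).  A nonzero
subgroup $W\leq\N$ invariant under $\Lambda$ and $\F$ is stable, abelian and
normal in $G=\N H$.  Then \eqref{eq:abelian-normal} gives $|W|=[G:H]=|\N|$,
which is (3).  For a prime $\ell$ dividing $|\N|$, the choice
$W=\N\cap E[\ell]$ shows that $\N\subseteq E[\ell]$.  Now (1) follows from (E2)
and $\deg g=[G:H]=|\N|$.
\end{proof}

\section{Barycentres on primary torsion and the kernel criterion}
\label{sec:kernel}

We prove the criterion for a pair of stable groups acting on a single elliptic
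curve $E/k$.  In this form it passes directly to intermediate groups, which
allows induction.

\subsection{The criterion for a pair of stable groups}

\begin{proposition}[Bijectivity on rational points]
\label{prop:pair}
Let $H\leq G$ be stable groups with $L_H=L_G=:L\ne1$, and put $V=T_G/T_H$.  The
map $f:E/H\to E/G$ is bijective on $k$-points if and only if $\F-u$ is
bijective on $V$ for every $u\in L$.
\end{proposition}

\begin{proof}
Note that $G=T_GH$, and that $E/J$ has exactly $q+1$ rational points for every
stable $J$ with $H\leq J\leq G$.  All congruences below are modulo $T_H$.

\smallskip\noindent
\emph{Sufficiency.}
Let $\pi_G(P)$ be rational.  By \eqref{eq:rational}, $\F P=\gamma P+D$ for some
$\gamma\in H$ and $D\in T_G$.  Choose $D'\in T_G$ with
$(\F-u_\gamma)D'\equiv D$.  Then $\F(P-D')\equiv\gamma(P-D')$, so
$\pi_H(P-D')$ is a rational preimage of $\pi_G(P)$.  Thus $f$ is surjective on
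$k$-points, hence bijective.

\smallskip\noindent
\emph{Necessity.}
Assume that $f$ is bijective on $k$-points.  We use induction on $|V|$, the
case $V=0$ being trivial.  Suppose that $V$ has a nonzero proper subgroup
$T/T_H$ invariant under $\F$ and $L$.  Then $J=TH$ is stable, with $T_J=T$ and
$L_J=L$.  Both arrows in $E/H\to E/J\to E/G$ are bijective on $k$-points,
since the three curves have equally many.  By induction each $\F-u$ is
bijective on $T/T_H$ and on $T_G/T$, hence on $V$.

We may therefore assume that $V$ has no such subgroup.  In particular, $V$
equals its $\ell$-torsion for some prime $\ell$, and $E[\ell]\ne\{0\}$ because
$\ell$ divides $|T_G|$.  Suppose for a contradiction that
\begin{equation}
\label{eq:bad}
 \F D\equiv u_\gamma D
 \qquad\text{for some }\gamma\in H\text{ and }D\in T_G\setminus T_H.
\end{equation}

\smallskip\noindent
\emph{Case 1: $L$ is an $\ell$-group.}
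The elements of the $\ell$-group $V$ fixed by $L$ form a nonzero subgroup.  It
is invariant under $\F$, so it is all of $V$.  Hence $uD\equiv D$ for all
$u\in L$, and $\F D\equiv D$ by \eqref{eq:bad}.  The first congruence shows
that $\tau_D$ normalizes $H$, so it induces an automorphism $\delta$ of
$(E/H)_{\bar k}$ with $f\delta=f$.  The second shows that $\delta$ commutes
with $\F$, so it permutes the rational points.  By injectivity of $f$, it fixes
all $q+1\geqslant3$ of them.  Since $E/H\cong\PP$, this forces $\delta=1$.
Thus $\tau_D\in H$, contrary to \eqref{eq:bad}.

\smallskip\noindent
\emph{Case 2: $L$ is not an $\ell$-group.}
The group $E(\bar k)$ is a union of finite groups, so we can write
\[
 M:=E(\bar k)/T_H=M_\ell\oplus M',
\]
where $M_\ell\supseteq V$ is the $\ell$-primary part and $M'$ is the
prime-to-$\ell$ part.  Frobenius and $H/T_H$ act on $M$ by affine maps, that
is, by group automorphisms followed by translations.  Every affine map acts on
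the two summands separately.  We claim that some $c\in M_\ell$ is fixed by $\F$
and by all of $H$.

Take $Z\leq L$ as in Lemma~\ref{lem:linear}(2).  For $z\in Z$, let
$\hat z\in H/T_H$ be the element with linear part $z$.  If $1\ne z_0\in Z$,
then $(z_0-1)\sum_{z\in Z}z=0$, so $\sum_{z\in Z}z=0$ by (E1).  Multiplication
by $|Z|$ is invertible on $M_\ell$.  Hence the barycentre
\begin{equation}
\label{eq:barycentre}
 c:=\frac1{|Z|}\sum_{z\in Z}\hat z(m)\in M_\ell
\end{equation}
is defined and does not depend on $m\in M_\ell$.  Let $\alpha$ be $\F$ or an
element of $H$.  Being affine, $\alpha$ respects barycentres.  Conjugation by
$\alpha$ permutes the $\hat z$, because $Z$ is characteristic in $L$.
Therefore
\[
 \alpha(c)=\frac1{|Z|}\sum_{z\in Z}\alpha\hat z(m)
 =\frac1{|Z|}\sum_{z\in Z}\hat z(\alpha m)=c,
\]
which proves the claim.

The endomorphisms $\F$ and $u_\gamma$ have degrees $q$ and $1$, so their
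difference is nonzero and hence surjective.  Choose $P\in E(\bar k)$ with
$(\F-u_\gamma)P=\gamma(0)$, that is, $\F P=\gamma P$.  Let $b$ be the
$M'$-component of the class of $P$, and let $d\ne0$ be the class of $D$ in $V$.
By the claim and \eqref{eq:bad}, the two elements
\[
 (c,b),\qquad(c+d,b)
\]
of $M$ both satisfy $\F m=\gamma m$.  By \eqref{eq:rational} they define
rational points of $E/H$, and these have the same image in $E/G$.  The two
points are distinct, since every element of the $H$-orbit of $(c,b)$ has first
coordinate $c$.  This contradicts the injectivity of $f$.
\end{proof}

\subsection{Proof of the kernel criterion}
\label{subsec:proof-kernel}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $H$ be the image of $\Lambda$ in $\Aut_{\bar k}(E)$.  It is stable, and
$L_H\ne1$.  The kernel $\N$ is invariant under $\F$ because $\varphi$ is
defined over $k$.  It is invariant under $L_H$ because equivariance gives
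$\varphi(\gamma D)=\varphi(\gamma 0)$ for $D\in\N$ and $\gamma\in H$.  So
$G:=\N H$ is a stable group with $L_G=L_H$.  An element of $\N\cap H$ acts
trivially on $E'$, so it is trivial by faithfulness.  Hence $T_G=\N\oplus T_H$,
and $T_G/T_H\cong\N$ compatibly with $\F$ and $L_H$.

A separable isogeny is the quotient by its kernel \cite[III.4.10]{Sil09}.  Thus
$E'/\Lambda=E/G$, and $f$ is the map $E/H\to E/G$ between projective lines over
$k$.  Proposition~\ref{prop:pair}, applied over $k_r$ with Frobenius $\F^r$,
gives (i)$\Leftrightarrow$(ii) for every $r$.

Let $\nu$ be the order of $\F$ on $\N$.  Condition (ii) depends only on $r$
modulo $\nu$.  Consequently
\begin{equation}
\label{eq:periodic}
 f\text{ permutes }\PP(k_r)
 \quad\Longrightarrow\quad
 f\text{ permutes }\PP(k_{rs})\text{ for all }s\equiv1\pmod\nu,
\end{equation}
and (i) implies (iii).  Conversely, if $f$ is injective on some $\PP(k_{rs})$,
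then it is injective on the finite set $\PP(k_r)$, which it maps to itself.  So
(iii) implies (i).
\end{proof}

\subsection{Galois closures of genus at most one}

The additional input here is \cite[Theorem~1.2]{Fan26b}, of which we need the
following part.  Let $K$ be a finite field, and let $h\in K(X)$ be separable of
degree greater than one with Galois closure of genus zero.  Let $\nu$ be the
degree over $K$ of the constant field of that closure.  Then whether $h$ is a
permutation over the degree-$s$ extension of $K$ depends only on $\gcd(s,\nu)$.

\begin{proof}[Proof of Corollary~\ref{cor:genus-at-most-one}]
Consider any decomposition of $f$ over $k_r$.  Each factor is separable.  Its
geometric Galois closure embeds in that of $f$, so it has genus at most one.
Moreover, $f$ permutes the finite set $\PP(k_r)$ exactly when every factor
does.  The second assertion therefore follows from the first.

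Suppose that $f$ permutes $\PP(k_r)$, and decompose it into
$k_r$-indecomposable factors $h_i$ of degree greater than one.  For each $i$
there is a $\nu_i$ such that $h_i$ permutes $\PP(k_{rs})$ whenever
$s\equiv1\pmod{\nu_i}$.  In genus zero this is the result just quoted.  In
genus one it follows from Theorem~\ref{thm:reconstruction} and
\eqref{eq:periodic}, both taken with ground field $k_r$.  Thus $f$ permutes
$\PP(k_{rs})$ for all $s\equiv1\pmod{\prod_i\nu_i}$, and it is exceptional over
$k_r$.  The converse follows by restricting an injective map, as above.
\end{proof}

\section{Concluding remarks}

The passage to one primary component is what makes the fixed point
\eqref{eq:barycentre} available.  In \cite[Example~7.5]{Fan26a}, the curve is
$y^2=x^3+x$ over $\mathbb F_5$, the isogeny is $[3]$, and $\Lambda$ is
generated by $P\mapsto a-P$ with $a=(0,0)$.  This involution fixes no rational
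point of $E$.  Since $a$ has order two, however, it acts on the $3$-primary
component as $-1$, and one simply has $c=0$.

The structure of $\Aut_{\bar k}(E,0)$ enters both proofs only through
Lemma~\ref{lem:linear}.  Wild ramification, noncyclic linear groups,
translations inside $\Lambda$, and kernels of order divisible by $p$ need no
further argument.

\end{document}
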